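\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathtt{R}}
\newcommand{\I}{\mathtt{I}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Fib}{\mathbf{Fib}}
\newcommand{\site}{\mathbf{S}}
\newcommand{\UU}{\mathtt{U}}
\newcommand{\TT}{\mathtt{T}}
\newcommand{\id}{\mathtt{id}}
\newcommand{\bool}{\mathtt{bool}}
\newcommand{\cpi}{\mathtt{pi}}
\newcommand{\ceq}{\mathtt{eq}}
\newcommand{\defeq}{\mathrel{{:}{\equiv}}}
\newcommand{\sh}[1]{\underline{#1}}
\DeclareMathOperator{\idp}{\mathtt{idp}}
\DeclareMathOperator{\Id}{\mathtt{Id}}
\DeclareMathOperator{\refl}{\mathtt{Refl}}
\DeclareMathOperator{\J}{\mathtt{J}}
\DeclareMathOperator{\ext}{\mathtt{ext}}
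\DeclareMathOperator{\supp}{\mathtt{sup}}
\DeclareMathOperator{\happly}{\mathtt{happly}}
\DeclareMathOperator{\funext}{\mathtt{funext}}

\begin{document}

\title{Moore Path Models of Type Theory via Segments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Orton and Pitts proved that a connected ordered ring in a topos
  yields a model of intensional Martin-L\"of type theory whose
  identity proofs are Moore paths, with function extensionality and an
  inductive-recursive universe, and that such a model can be
  non-truncated. We give a shorter proof, for the same model. It rests
  on one operation, which cuts a directed segment out of a function on
  the half-line, and on three equations for that operation. Each type
  former then needs one formula, over the half-line alone, and a
  single argument gives stability under substitution for all of
  them. Function extensionality needs no calculation in the ring: it
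  holds exactly when the half-line is contractible.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:int}

In the homotopical reading of type theory~\cite{HoTT}, a proof of
equality is a path. The computation rule for identity types asks that
certain equations between paths hold strictly, and ordinary paths on
the unit interval satisfy them only up to homotopy. Moore paths do
better. A Moore path is a function on the half-line together with a
time from which it is stationary, and concatenating it with a path of
duration zero leaves it unchanged.

Orton and Pitts~\cite{OP19} carried this notion into a topos $\E$ with
an ordered commutative ring $\R$. Their types are the families that
come with transport along Moore paths, and they proved the following.
\begin{enumerate}
\item These families model intensional type theory with $\Sigma$-,
  $\Pi$-, $W$-, sum, empty, unit, Boolean and natural number types,
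  and with Moore paths as identity types.
\item The model satisfies function extensionality.
\item If $\R$ is connected and $\E$ admits the usual
  inductive-recursive definition of a universe, then the model has a
  Tarski-style universe containing the Booleans and closed under
  $\Pi$- and identity types.
\item For a suitable $\E$ and a connected $\R$, the model faithfully
  represents homotopy classes of maps between a rich supply of spaces,
  and is not truncated at any level.
\end{enumerate}
We prove (1) as Theorems~\ref{thm:formers} and~\ref{thm:id}, (2) as
Theorem~\ref{thm:funext}, (3) as Theorem~\ref{thm:uni} and (4) as
Theorem~\ref{thm:model}. We keep the definitions of~\cite{OP19} and
use none of its results.

The original proof develops a calculus of paths. It has reversal,
bounded abstraction, contraction towards either end, lifting to a
total space and projection to a fibre. Each comes with its own laws,
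and each construction is followed by a check of stability under
re-indexing. We replace this calculus by the \emph{segment}
$\gamma[i,j]$ of a function $\gamma$ on the half-line, which runs at
unit speed from $\gamma\,i$ to $\gamma\,j$, forwards or backwards
(Section~\ref{sec:seg}). Segments have two uses. First, every path is
the image of a segment of the half-line itself, so type formers need
only be treated over that one base. Secondly, over that base they
provide transport between \emph{any} two fibres, like the coercions of
Cartesian cubical type theory~\cite{ABCFHL}. With such coercions each
type former takes one line (Section~\ref{sec:tap}).

Segments shorten the other parts too. Both inverse laws for function
extensionality come from one homotopy, which is a composite of two
segments (Section~\ref{sec:fune}). Transport in the universe is a
well-founded recursion on formulas already obtained
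(Section~\ref{sec:uni}). For the non-truncated example, finite closed
covers suffice (Section~\ref{sec:mod}).

\subsection*{Internal language}

Throughout, $\E$ is a topos with a natural number object, and so has
$W$-types~\cite{MP00}. As in~\cite{OP19}, we regard $\E$ as a category
with families (CwF)~\cite{Dyb96,Hof97} and argue informally in its
extensional type theory. Thus $\E(\Gamma)$ consists of the families
over $\Gamma$, the total object of $A\in\E(\Gamma)$ is $\Gamma.A$, and
$A\delta$ is the re-indexing of $A$ along $\delta:\Delta\to\Gamma$.
The sign $=$ always means the extensional equality of $\E$.
Sections~\ref{sec:ord}--\ref{sec:uni} are constructive, and their
constructions may be made in any context of parameters.
Section~\ref{sec:mod} uses classical topology.

\section{Ordered Groups and Rings}
\label{sec:ord}

Fix an \emph{ordered abelian group} $\R$ in $\E$: an abelian group
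with a partial order such that $i\le j$ implies $k+i\le k+j$, and such
that $i\le j\vee j\le i$ for all $i,j$. An \emph{ordered commutative
  ring} is a commutative ring with such an order in which products of
non-negative elements are non-negative. Multiplication is not needed
until Section~\ref{sec:fune}.

A function may be defined by the two cases $i\le j$ and $j\le i$,
provided the clauses agree when $i=j$. This gives $\min$, $\max$ and
$|i|\defeq\max(i,-i)$. The \emph{half-line} is
$\I\defeq\{i:\R\mid 0\le i\}$, and a \emph{line} in an object $X$ is a
function $\I\to X$.

\section{Paths and Segments}
\label{sec:seg}

\begin{defi}[Moore paths]
  For $x,y:X$, a \emph{path} $p:x\sim y$ is a pair $(\gamma,r)$ of a
  line $\gamma$ in $X$ and an element $r:\I$, such that $\gamma\,0=x$
  and $\gamma\,t=y$ for all $t\ge r$. We call $|p|\defeq r$ the
  \emph{shape} of $p$, and we also write $p$ for the line $\gamma$.
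  The \emph{degenerate path} at $x$ is
  $\idp x\defeq(\lambda t.\,x,\,0)$. The \emph{image} of $p$ under
  $h:X\to Y$ is $h\circ p\defeq(h\circ\gamma,r)$. The
  \emph{composite} of $p:x\sim y$ and $q:y\sim z$ is the path
  $q\bullet p:x\sim z$ of shape $|p|+|q|$ with
  \[
    (q\bullet p)\,t\defeq
    \begin{cases}
      p\,t&\text{if $t\le|p|$}\\
      q\,(t-|p|)&\text{if $|p|\le t$.}
    \end{cases}
  \]
\end{defi}

Directly from the definitions, taking images is functorial and
preserves degenerate paths, and
\begin{equation}
  \label{eq:unit}
  p\bullet\idp x=p=\idp y\bullet p.
\end{equation}
We need no other law for composition.

\begin{lem}[segments]
  \label{lem:seg}
  For each line $\gamma$ in $X$ and all $i,j:\I$ there is a path
  $\gamma[i,j]:\gamma\,i\sim\gamma\,j$, such that for all $h:X\to Y$
  and all paths $p$
  \begin{align}
    \gamma[i,i]&=\idp(\gamma\,i)\label{eq:deg}\\
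    h\circ(\gamma[i,j])&=(h\circ\gamma)[i,j]\label{eq:nat}\\
    p[0,|p|]&=p.\label{eq:whole}
  \end{align}
\end{lem}
\begin{proof}
  Let $\sigma_{ij}\,t$ be the point of $[i-t,i+t]$ nearest to $j$,
  and follow $\gamma$ along $\sigma_{ij}$:
  \[
    \sigma_{ij}\,t\defeq\max(i-t,\min(j,i+t)),
    \qquad
    \gamma[i,j]\defeq(\gamma\circ\sigma_{ij},\,|j-i|).
  \]
  We have $\sigma_{ij}\,t\ge\min(j,i+t)\ge0$, so $\sigma_{ij}$ is a
  line in $\I$. It equals $i$ at $t=0$ and equals $j$ for
  $t\ge|j-i|$, so $\gamma[i,j]$ is a path as claimed.
  Equation~\eqref{eq:nat} is immediate, \eqref{eq:deg} holds because
  $\sigma_{ii}\,t=i$, and \eqref{eq:whole} holds because
  $\sigma_{0r}\,t=\min(r,t)$.
\end{proof}

The formula for $\sigma_{ij}$ will not be used again.

\section{Transport over the Half-Line}
\label{sec:tap}

\begin{defi}[fibrations {\cite[Definition~4.1]{OP19}}]
  A \emph{fibration} over $\Gamma$ is a family $A\in\E(\Gamma)$
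  together with a function $p_*:A\,x\to A\,y$ for each path
  $p:x\sim y$ in $\Gamma$, such that $(\idp x)_*=\id$. We write
  $\Fib(\Gamma)$ for the collection of these. Given
  $\delta:\Delta\to\Gamma$, transport in $A\delta$ along $p$ is
  $(\delta\circ p)_*$. This re-indexing is strictly functorial. So
  $\Fib$ is a CwF, with the contexts, comprehension and elements of
  $\E$.
\end{defi}

A constant family is a fibration with $p_*\defeq\id$. In particular,
every object of $\E$ is a closed type of $\Fib$.

Now let $A$ be a fibration over the half-line. Transport along
segments of the identity line gives functions
\[
  A_{ij}\defeq(\id[i,j])_*:A\,i\to A\,j,
  \qquad\text{with $A_{ii}=\id$ by~\eqref{eq:deg}.}
\]
Hence any $x:A\,i$ extends to a section
$\ext_i x\defeq\lambda t.\,A_{it}\,x$ of $A$ whose value at $i$ is
$x$. If $B\in\Fib(\I.A)$ and $s$ is a section of $A$, then re-indexing
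$B$ along $\lambda t.\,(t,s\,t)$ gives another fibration $B^s$ over
$\I$. So we also have functions $B^s_{ij}:B(i,s\,i)\to B(j,s\,j)$,
with $B^s_{ii}=\id$.

\begin{lem}[type formers over $\I$]
  \label{lem:key}
  Let $A,C\in\Fib(\I)$ and $B\in\Fib(\I.A)$, and let $a,b$ be sections
  of $A$. Let $X\in\E(\I)$ be one of the fibrewise constructions
  \[
    \Sigma\,A\,B,\qquad\Pi\,A\,B,\qquad W A\,B,\qquad A+C,\qquad
    (a\,t\sim b\,t\mid t:\I).
  \]
  Then there are functions $\tau_r:X\,0\to X\,r$, for $r:\I$, with
  $\tau_0=\id$.
\end{lem}
\begin{proof}
  In the five cases, put
  \begin{align*}
    \tau_r(x,y)&\defeq(s\,r,\;B^s_{0r}\,y)
    &&\text{where $s\defeq\ext_0x$}\\
    \tau_r\,f\,x&\defeq B^s_{0r}(f(s\,0))
    &&\text{where $s\defeq\ext_rx$}\\
    \tau_r(\supp(x,f))&\defeq\supp(s\,r,\;\tau_r\circ f\circ B^s_{r0})
    &&\text{where $s\defeq\ext_0x$}\\
    \tau_r&\defeq A_{0r}+C_{0r}\\
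    \tau_r\,q&\defeq\bar b[0,r]\bullet
               \bigl((A_{0r}\circ q)\bullet\bar a[r,0]\bigr)
    &&\text{where $\bar a\,t\defeq A_{tr}(a\,t)$,
       $\bar b\,t\defeq A_{tr}(b\,t)$.}
  \end{align*}
  The first and third lines are well typed because $s\,0=x$, and the
  second because $s\,r=x$. The third is a structural recursion on
  trees. In the last, $\bar a$ and $\bar b$ are lines in the fibre
  $A\,r$, and the three paths being composed run
  \[
    a\,r\;\sim\;A_{0r}(a\,0)\;\sim\;A_{0r}(b\,0)\;\sim\;b\,r.
  \]
  Since $A_{00}$, $B^s_{00}$ and $C_{00}$ are identities, we get
  $\tau_0=\id$ in every case, using induction on trees in the third
  and \eqref{eq:deg} and~\eqref{eq:unit} in the last.
\end{proof}

Each of the five formers $F$ takes an \emph{input} $D$ over a base
$\Gamma$, of the form $(A,B)$, $(A,C)$ or $(A,a,b)$, to a family
$FD\in\E(\Gamma)$. Inputs re-index strictly functorially, and
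$F(D\delta)=(FD)\delta$ as families. We write $\tau_r(D)$ for the
function that Lemma~\ref{lem:key} constructs from an input $D$ over
$\I$.

\begin{thm}[type formers]
  \label{thm:formers}
  For each of the five formers $F$ and each input $D$ over $\Gamma$,
  the family $FD$ has a fibration structure, stable under
  re-indexing. The CwF $\Fib$ supports $\Sigma$-, $\Pi$-, $W$-, sum,
  empty, unit, Boolean and natural number types.
\end{thm}
\begin{proof}
  Define transport along a path $(\gamma,r)$ in $\Gamma$ by
  \begin{equation}
    \label{eq:transport}
    (\gamma,r)_*\defeq\tau_r(D\gamma):
    (FD)(\gamma\,0)\to(FD)(\gamma\,r).
  \end{equation}
  A degenerate path has $r=0$, so it acts as the identity. For
  $\delta:\Delta\to\Gamma$ and a path $(\gamma,r)$ in $\Delta$,
  transport is $\tau_r((D\delta)\gamma)$ in $F(D\delta)$ and
  $\tau_r(D(\delta\circ\gamma))$ in $(FD)\delta$. These are equal,
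  which proves stability. The empty, unit, Boolean and natural number
  types are constant families. Finally, $\Fib$ has the same elements
  as $\E$, so it inherits the introduction, elimination and
  computation rules of all the listed types.
\end{proof}

Following~\cite{Hof97}, \emph{intensional identity types} in $\Fib$
consist of the data below, for each $A\in\Fib(\Gamma)$ and stably
under re-indexing: a fibration $\Id_A$ over $\Gamma.A.A$; a morphism
$\refl:\Gamma.A\to\Gamma.A.A.\Id_A$ over the diagonal; and, for each
fibration $C$ over $\Gamma.A.A.\Id_A$ and each element $c$ of
$C\refl$, an element $\J C\,c$ of $C$ with $(\J C\,c)\refl=c$.

\begin{thm}[identity types]
  \label{thm:id}
  The CwF $\Fib$ has intensional identity types with
  $\Id_A(x,a,b)=(a\sim b)$, the object of paths in the fibre $A\,x$.
\end{thm}
\begin{proof}
  Theorem~\ref{thm:formers}, applied to the two generic sections of
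  $A$ over $\Gamma.A.A$, makes $\Id_A$ a fibration, stably. Put
  $\refl(x,a)\defeq(x,a,a,\idp a)$. Given $(x,a,b,p)$ in
  $\Gamma.A.A.\Id_A$, consider the line
  \[
    \ell\,t\defeq(x,\;a,\;p\,t,\;p[0,t]).
  \]
  Then $\ell\,0=\refl(x,a)$ by~\eqref{eq:deg} and
  $\ell\,|p|=(x,a,b,p)$ by~\eqref{eq:whole}. So we can put
  \[
    \J C\,c\,(x,a,b,p)\defeq(\ell[0,|p|])_*\,c(x,a).
  \]
  When $p=\idp a$ the segment is degenerate, and the result is
  $c(x,a)$. Re-indexing along $\delta$ affects only the constant first
  coordinate of $\ell$, so $\J$ is stable by~\eqref{eq:nat}. Stability
  of $\refl$ is immediate.
\end{proof}

\section{Function Extensionality}
\label{sec:fune}

\begin{defi}[scaling]
  A \emph{scaling} is a global element $1$ of $\I$ and a morphism
  $(t,r)\mapsto t\cdot r$ from $\I\times\I$ to $\I$, such that
  $0\cdot r=0$ and $1\cdot r=r$.
\end{defi}

If $\R$ is an ordered commutative ring, its unit and multiplication
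are a scaling. (We have $0\le1$, since $1\le0$ implies $0\le-1$ and
then $0\le(-1)(-1)$.) Given a scaling and a path $p:x\sim y$, the line
$\hat p\,t\defeq p\,(t\cdot|p|)$ has $\hat p\,0=x$ and $\hat p\,1=y$.
So $Np\defeq\hat p[0,1]$ is a path $x\sim y$ of shape $1$.

\begin{lem}[rescaling]
  \label{lem:rescale}
  For each $p:x\sim y$ there is a line $H_p$ in the object $x\sim y$
  with $H_p\,0=p$ and $H_p\,1=Np$.
\end{lem}
\begin{proof}
  Follow $\hat p$ until time $t$, and then follow what is left of $p$:
  \[
    H_p\,t\defeq p\bigl[t\cdot|p|,\,|p|\bigr]\bullet\hat p[0,t].
  \]
  By \eqref{eq:deg} and \eqref{eq:whole}, this is $p\bullet\idp x$ at
  $t=0$ and $\idp y\bullet Np$ at $t=1$. Now use~\eqref{eq:unit}.
\end{proof}

For dependent functions $f,g:\prod_{x:X}A\,x$, define
\[
  \happly:(f\sim g)\to\textstyle\prod_{x:X}(f\,x\sim g\,x),
  \qquad
  \happly p\,x\defeq(\lambda h.\,h\,x)\circ p.
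\]
This agrees on degenerate paths with the comparison map defined from
$\J$. By $\J$, the two maps are therefore joined pointwise by paths,
and a quasi-inverse for one is a quasi-inverse for the other.

\begin{thm}[function extensionality]
  \label{thm:funext}
  Suppose there is a scaling, as there is when $\R$ is an ordered
  commutative ring. Then $\happly$ has a quasi-inverse: there are a
  function $\funext:\prod_{x:X}(f\,x\sim g\,x)\to(f\sim g)$ and, for
  all $e$ and $p$, paths
  \[
    \varepsilon\,e:\happly(\funext e)\sim e,
    \qquad
    \eta\,p:p\sim\funext(\happly p).
  \]
  Conversely, if $\Fib$ satisfies function extensionality, then there
  is a scaling.
\end{thm}
\begin{proof}
  Put $\funext e\defeq(\lambda t.\,\lambda x.\,\widehat{e\,x}\,t)[0,1]$.
  By~\eqref{eq:nat} we have $\happly(\funext e)=\lambda x.\,N(e\,x)$.
  Every path $\happly p\,x$ has shape $|p|$, so
  $\funext(\happly p)=\hat p[0,1]=Np$. By Lemma~\ref{lem:rescale} we
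  may take
  \[
    \varepsilon\,e\defeq(\lambda t.\,\lambda x.\,H_{e\,x}\,t)[1,0],
    \qquad
    \eta\,p\defeq H_p[0,1].
  \]
  For the converse, apply function extensionality to
  $\lambda r.\,\id[0,r]:\prod_{r:\I}(0\sim r)$. This gives a closed
  path $m:(\lambda r.\,0)\sim\id$ in $\I\to\I$, and then $1\defeq|m|$
  and $t\cdot r\defeq m\,t\,r$ form a scaling.
\end{proof}

\section{Universes}
\label{sec:uni}

In this section we make the same two assumptions as
\cite[Section~6]{OP19}. The first is that $\R$ is \emph{connected}:
the map $1+1\to(\R\to1+1)$ that forms constant functions is an
isomorphism. The second is that $\E$ admits the
inductive-recursive definition~\cite{Dyb00} of an object $\UU$ and a
family $\TT\in\E(\UU)$ with these constructors and equations:
\begin{align*}
  \bool&:\UU
  &\TT\,\bool&=1+1\\
  \cpi&:\textstyle\prod_{v:\UU}(\TT\,v\to\UU)\to\UU
  &\TT(\cpi\,v\,g)&=\textstyle\prod_{x:\TT\,v}\TT(g\,x)\\
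  \ceq&:\textstyle\prod_{v:\UU}\TT\,v\to\TT\,v\to\UU
  &\TT(\ceq\,v\,a\,b)&=(a\sim b).
\end{align*}
Like every object, $\UU$ is a closed type of $\Fib$. What we have to
supply is transport in $\TT$.

We use well-founded recursion in the following form, which is valid in
any topos (see \cite[Chapter~6]{Tay99}). The \emph{accessible part} of
a relation $\prec$ on $\UU$ is the least subobject $\UU_0$ that
contains $u$ whenever it contains every $w\prec u$. An element lies in
$\UU_0$ if and only if all its predecessors do, and dependent
functions on $\UU_0$ can be defined by recursion on $\prec$.

\begin{thm}[universes]
  \label{thm:uni}
  Under these assumptions, $\TT$ has a fibration structure whose
  re-indexings along $\bool$, $\cpi$ and $\ceq$ are equal, as
  fibrations, to the Boolean, $\Pi$- and identity types of
  Section~\ref{sec:tap}. So $\TT\in\Fib(\UU)$ is a Tarski-style
  universe containing the Booleans and closed under $\Pi$- and
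  identity types.
\end{thm}
\begin{proof}
  Since $\max(0,-)$ retracts $\R$ onto $\I$, every line in $1+1$ is
  constant. The constructors of $\UU$ are injective and their images
  partition $\UU$. So a line $\gamma$ in $\UU$ has exactly one of the
  three forms on the right below, with unique $v,g$ or $v,a,b$.
  By~\eqref{eq:transport}, it suffices to find a fibration structure
  satisfying
  \begin{equation}
    \label{eq:rec}
    (\gamma,r)_*=
    \begin{cases}
      \id&\text{if $\gamma=\lambda t.\,\bool$}\\
      \tau_r(\TT v,\TT g)
         &\text{if $\gamma=\lambda t.\,\cpi\,(v\,t)\,(g\,t)$}\\
      \tau_r(\TT v,a,b)
         &\text{if $\gamma=\lambda t.\,\ceq\,(v\,t)\,(a\,t)\,(b\,t)$.}
    \end{cases}
  \end{equation}
  Here $\TT v$ and $\TT g$ are the re-indexings of $\TT$ to $\I$ and
  to $\I.\TT v$, and $\tau$ is taken from the $\Pi$ case and the path
  case of Lemma~\ref{lem:key}, respectively.

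  Say that the \emph{components} of $\cpi\,v\,g$ are $v$ and all the
  $g\,x$, that the only component of $\ceq\,v\,a\,b$ is $v$, and that
  $\bool$ has none. Write $u\approx u'$ if there exists a path
  $u\sim u'$. Any two points of a line are so related, by a segment,
  and paths compose, so $\approx$ is an equivalence relation. Write
  $w\prec u$ if $w$ is a component of some $u'\approx u$, and let
  $\UU_0$ be the accessible part of $\prec$. Equivalent codes have the
  same predecessors, so $\UU_0$ is closed under $\approx$.

  \emph{Transport exists on $\UU_0$.} By recursion on $u:\UU_0$ we
  define transport along all paths $(\gamma,r)$ that start at $u$, in
  such a way that $\idp u$ acts as the identity. Each of the codes
  $v\,t$ and $g\,t\,x$ is a component of $\gamma\,t\approx u$, and so
  precedes $u$. Transport along paths starting at these codes is thus
  already given, and it makes $\TT v$ and $\TT g$ fibrations. Hence we
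  can take~\eqref{eq:rec} as the definition. It gives the identity
  when $r=0$.

  \emph{Every code is in $\UU_0$.} By structural induction, assume
  that the components of $u$ lie in $\UU_0$. Let $w\prec u$. Then $w$
  is a component of $\gamma\,r$ for some path $(\gamma,r)$ starting at
  $u$, so either $w=v\,r$ or $w=g\,r\,x$ for some $x$. Since $v\,0$ is
  a component of $u$, the whole line $v$ lies in $\UU_0$, which
  settles the first case. It also shows that $\TT v$ is a fibration,
  so in the second case we can form $s\defeq\ext_rx$. The line
  $\lambda t.\,g\,t\,(s\,t)$ joins the component $g\,0\,(s\,0)$ of $u$
  to $w$, and again $w$ is in $\UU_0$. Therefore $u$ is in $\UU_0$.
\end{proof}

\begin{rem}[further codes]
  Codes for $\Sigma$- and $W$-types take the same arguments as $\cpi$,
  and the proof applies to them with the corresponding $\tau$. Codes
  for other constant types are treated like $\bool$, and a code for a
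  sum like $\ceq$, with two components in place of one.
\end{rem}

\section{A Non-Truncated Model}
\label{sec:mod}

Let $\site$ be any small full subcategory of topological spaces that
contains $\RR$ and is closed under finite products and closed
subspaces. Examples are the closed subsets of Euclidean spaces, and
the category used in \cite[Section~7.2]{OP19}. Let the covers be the
finite covers by closed subspaces, which are stable under inverse
image, and let $\E$ be the topos of sheaves.

For \emph{any} space $X$, the presheaf $\sh X$ of continuous maps into
$X$ is a sheaf, by the pasting lemma. The functor $X\mapsto\sh X$
preserves finite limits, and on $\site$ it is the Yoneda embedding.
For $K\in\site$, the sections of $\sh K\to\sh X$ over $Z$ are the
continuous maps $Z\times K\to X$. So if $K$ is also locally compact
Hausdorff, then $(\sh K\to\sh X)\cong\sh{X^K}$, where $X^K$ has the
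compact-open topology.

For a pointed type $(A,a)$, let
$\Omega(A,a)\defeq(a\sim a,\,\idp a)$. Thus $\Omega^n(A,a)$ is an
$n$-fold iterated identity type.

\begin{thm}[homotopy types]
  \label{thm:model}
  The sheaf $\R\defeq\sh\RR$ is a connected ordered commutative ring
  in $\E$. The resulting model has the following properties, for every
  space $X$.
  \begin{enumerate}
  \item For $K\in\site$, two continuous maps $K\to X$ are homotopic if
    and only if there is a closed identity proof between them in
    $\sh K\to\sh X$. Hence the homotopy category of $\site$ embeds
    fully and faithfully in that of the model.
  \item For $x\in X$ and $n\ge1$, the closed elements of
    $\Omega^n(\sh X,x)$, taken modulo closed identity proofs, are in
    bijection with $\pi_n(X,x)$.
  \end{enumerate}
  In particular the model is not truncated at any level.
\end{thm}
\begin{proof}
  Apart from totality, the axioms for an ordered commutative ring are
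  expressible with finite limits, so they pass from $\RR$ to $\sh\RR$.
  Totality holds because the closed half-planes $\{i\le j\}$ and
  $\{j\le i\}$ cover $\RR^2$. The discrete space $2$ is covered by its
  two points, and their intersection is covered by the empty family,
  so $\sh2\cong1+1$. Since $2^\RR\cong2$, it follows that $\R$ is
  connected. Note also that $\I\cong\sh{\RR_+}$, where
  $\RR_+=[0,\infty)$.

  For (1), a closed path from $f$ to $g$ in $\sh K\to\sh X$ is a
  number $r\ge0$ and a continuous $h:\RR_+\times K\to X$ with
  $h(0,-)=f$ and $h(t,-)=g$ for all $t\ge r$. Such a pair exists just
  when $f$ and $g$ are homotopic. Fullness of the embedding is the
  Yoneda lemma.

  For (2), a section of $(\I\to\sh X)\times\I$ over $Z$ is a
  continuous map $Z\to X^{\RR_+}\times\RR_+$. It satisfies the
  conditions defining $x\sim y$ if and only if it does so at each
  point of $Z$. So $x\sim y$ is the sheaf of maps into the classical
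  space of Moore paths from $x$ to $y$. By induction,
  $\Omega^n(\sh X,x)\cong\sh{M_n}$, where $M_0=X$ and $M_{k+1}$ is the
  Moore loop space of $M_k$, based at the degenerate loop. Closed
  elements are then points of $M_n$, and closed identity proofs are
  Moore paths in $M_n$. The set in question is therefore $\pi_0M_n$.
  Rescaling loops to length $1$ is a homotopy equivalence from the
  Moore loop space to the ordinary loop space, and preserves the base
  point. (This is classical~\cite[Chapter~III]{Whi78}; the formula in
  Lemma~\ref{lem:rescale}, read in spaces, supplies the homotopy.)
  Hence $\pi_0M_n\cong\pi_1M_{n-1}\cong\dots\cong\pi_n(X,x)$.

  Finally, $\pi_n(S^n)\cong\mathbb{Z}$ for every $n\ge1$. So
  $\Omega^n(\sh{S^n},x)$ has infinitely many closed elements, no two
  of which have a closed identity proof.
\end{proof}

As $\R$ is connected, Theorem~\ref{thm:uni} applies to this model
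under the same assumption on induction-recursion as in~\cite{OP19}.
The proof above needs only that finite closed covers are covers and
that each $\sh X$ is a sheaf. Both facts also hold for the locally
finite kind of closed cover used in~\cite[Section~7.2]{OP19}, so
Theorem~\ref{thm:model} holds in that topos as well.

\section{Related Work}
\label{sec:rel}

The model and statements (1)--(4) of the Introduction are due to Orton
and Pitts~\cite{OP19}, as are the use of connectedness to analyse
lines of codes and the use of closed covers to make the reals totally
ordered. Once segments are unfolded, our transport maps and our $\J$
and $\funext$ are theirs. The difference lies in how much has to be
proved about them. Lemma~\ref{lem:seg} replaces their Lemmas~3.5, 3.7,
4.2 and~4.8 and their laws for bounded abstraction.
Lemma~\ref{lem:rescale} replaces their interpolation between shapes,
which relies on a quadratic inequality in the ring. They raise the
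possibility that less than a ring is needed for function
extensionality, and Theorem~\ref{thm:funext} gives the exact
condition. For the universe they recurse on the size of codes, making
calls at components of codes further along the path. The relation
$\prec$ provides a well-founded measure that accounts for those calls.

Coercion between arbitrary points of a line comes from Cartesian
cubical type theory, and our formulas for $\Sigma$ and $\Pi$ are the
familiar ones from that setting~\cite{ABCFHL}. There coercion is part
of a primitive Kan operation, whereas here it is derived from
transport along paths. Defining structure after re-indexing along a
line, so that stability is automatic, is the usual method in internal
treatments of cubical models~\cite{OP18,ABCFHL}. Deforming Moore paths
to paths of unit length is an old device in topology~\cite{Whi78}.
Defining a function on an accessible domain and then proving that the
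domain is everything is also standard; see Bove and
Capretta~\cite{BC05}.

There are several categorical treatments of Moore paths. Van den Berg
and Garner~\cite{BG12} obtain identity types from path object
categories, and \cite[Section~8]{OP19} observes that this gives
another route to $\Sigma$-, $\Pi$- and identity types in $\Fib$.
North~\cite{Nor19} and van den Berg and Faber~\cite{BF20} construct
weak factorisation systems from abstract Moore path structures, and
Gambino and Larrea~\cite{GL19} obtain strictly stable type formers
from suitable algebraic weak factorisation systems. These results are
more general than Section~\ref{sec:tap}, but applying them means first
verifying their axioms for Moore paths. Awodey and Hua~\cite{AH26}
give a short derivation of $\J$ from a normal Hurewicz structure and
path types on an interval. Their argument has the same pattern as that
of Theorem~\ref{thm:id}, but it takes closure of the types under path
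objects as a hypothesis. We know of no earlier proof, other than the
original, that covers all of (1)--(4).

\section{Conclusion}
\label{sec:con}

Besides the functoriality of images,
Sections~\ref{sec:tap}--\ref{sec:uni} rely on just four laws for
paths: the unit law~\eqref{eq:unit} and the segment laws
\eqref{eq:deg}--\eqref{eq:whole}. A scaling adds function
extensionality, and connectedness adds the universe. That universe is
the one of~\cite{OP19}, which is not univalent. Our argument leaves
open their question of whether a Moore path model can have a univalent
one.

\end{document}
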